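\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqk}{\mathbb{F}_{q^k}}
\newcommand{\fqn}{\mathbb{F}_{q^n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Orb}{\mathrm{Orb}}

\title{Asymptotically optimal cyclic subspace codes from orbits of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By nesting known codes along towers of fields, Castello and Santonastaso obtained large cyclic subspace codes in $\cG_q(rk,k)$ with minimum distance $2k-2$ for composite $r$. Their codes asymptotically meet the Johnson type bound II when $r$ is a power of $3$. We give a short proof of a stronger statement, which needs only the number of lines of a projective space and one $2\times 2$ determinant. It yields strictly larger codes for every composite $r$, and these codes are asymptotically optimal for every $r\geq 3$, with no restriction on $q$.
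\end{abstract}

\maketitle

\noindent\textbf{Keywords}: Cyclic subspace code; Johnson bound; Singer group

\noindent\textbf{MSC2020}: Primary 11T71. Secondary 51E20; 94B65.

\section{Introduction}

In the approach of Koetter and Kschischang \cite{KK} to error correction in random network coding, messages are subspaces of a finite vector space. Let $\cG_q(n,k)$ be the set of $k$-dimensional $\fq$-subspaces of $\fqn$, with the distance
\[
d(U,V)=2k-2\dim_{\fq}(U\cap V).
\]
A \emph{code} is a subset of $\cG_q(n,k)$, and its \emph{minimum distance} is the least distance between two distinct codewords. Following Etzion and Vardy \cite{EV}, a code is \emph{cyclic} if it is a union of orbits $\Orb(V)=\{\alpha V:\alpha\in\fqn^*\}$. An orbit is \emph{full-length} if it has $(q^n-1)/(q-1)$ elements, that is, if only the elements of $\fq^*$ fix $V$. Throughout, $k\geq 2$ and $n=rk$.

The Johnson type bound II \cite{XF,EV} states that a code in $\cG_q(n,k)$ with minimum distance $2k-2$ has at most
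\begin{equation}\label{eq:johnson}
J_q(n,2k-2,k)=\left\lfloor\frac{q^n-1}{q^k-1}\left\lfloor\frac{q^{n-1}-1}{q^{k-1}-1}\right\rfloor\right\rfloor
\end{equation}
codewords. For fixed $r$, a family of such codes is \emph{asymptotically optimal in $k$} (or \emph{in $q$}) if the ratio of its size to \eqref{eq:johnson} tends to $1$ as $k$ (or $q$) tends to infinity.

Roth, Raviv and Tamo \cite{RRT} identified the full-length orbits of minimum distance $2k-2$ with the orbits of Sidon spaces. Larger codes were then built by listing many Sidon spaces and verifying, by comparing coefficients in products, that their orbits can be joined; see \cite{FW,ZTC,YJ,HC,WXG} and Table~\ref{tab:known}. Among the first four rows of the table, only the case $r=3$ of Row~2 is asymptotically optimal.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
 & Parameters & Size & Reference\\ \hline
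1 & $r=2$, $q\geq3$ & $s_2(k):=\lfloor\frac{q-1}{2}\rfloor\frac{q^{2k}-1}{q-1}$ & \cite{RRT}\\ \hline
2 & $r\geq3$ & $s_r(k):=(q^{rk}-1)\sum_{j=1}^{\lfloor(r-1)/2\rfloor}q^{jk}$ & \cite{ZTC}\\ \hline
3 & $r=4$ & $\sim\frac12q^{6k}$ & \cite{YJ,WXG}\\ \hline
4 & $r\geq5$ & $O(q^{n+\lfloor r/2\rfloor k})$ & \cite{YJ,HC,WXG}\\ \hline
5 & $r$ composite, $q\geq 3$ if $r$ is even & see \eqref{eq:nested} & \cite{CS}\\ \hline
\end{tabular}
\medskip
\caption{Earlier cyclic codes in $\cG_q(rk,k)$ with minimum distance $2k-2$. Asymptotics are for fixed $r$, as $k$ or $q$ grows.}\label{tab:known}
\end{table}

Castello and Santonastaso \cite{CS} went further by nesting the codes of Rows 1 and 2 into one another. Write $r=p_1\cdots p_z$, with $z\geq2$ and primes $p_1\geq\dots\geq p_z$, and put $n_0=k$ and $n_i=p_in_{i-1}$. Assuming $q\geq3$ when $r$ is even, they construct a cyclic code with minimum distance $2k-2$ and size
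\begin{equation}\label{eq:nested}
P=\prod_{i=1}^z s_{p_i}(n_{i-1}).
\end{equation}
Their main result is that these codes are asymptotically optimal in $k$ and in $q$ when $r$ is a power of $3$. They also show that for $r\geq6$ the codes outgrow all those known at the time. For $r=2^e3^{e_1}$ they reach a constant fraction, at most $2^{-e}$, of \eqref{eq:johnson}. They ask whether asymptotically optimal cyclic codes exist when $r$ is a prime other than $3$.

\textbf{Our contribution.}
We give a direct proof of the following theorem.

\begin{theorem}\label{th:main}
Let $q$ be a prime power, $k\geq2$, $r\geq3$ and $n=rk$. There is a cyclic code $\cC\subseteq\cG_q(n,k)$, consisting of full-length orbits, with minimum distance $2k-2$ and size
\begin{equation}\label{eq:size}
|\cC|=(q^n-1)\sum_{i=1}^{\lfloor(r-1)/2\rfloor}q^{n-2ik}\ \geq\ q^{n-2k}(q^n-1).
\end{equation}
These codes are asymptotically optimal in $k$ and in $q$ for every $r\geq3$, and $|\cC|>P$ whenever $r$ is composite.
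\end{theorem}

Theorem~\ref{th:main} contains the existence and optimality results of \cite{CS}, and it answers their question for all primes $r\geq5$. The proof in \cite{CS} takes the multi-orbit theorems of \cite{RRT} and \cite{ZTC} as input, iterates the nesting operation along a tower of fields, and separates cases according to the factorization of $r$. None of these steps occurs here. We view $\fqn$ as a projective space over $\fqk$ and place the same small code on each line, omitting one orbit of lines when $r$ is even. Two independent vectors of a codeword determine first the line and then the codeword.

The ingredients are known. Orbits of lines under a Singer group are classical (see \cite{Dr}), and Chung, Salehi and Wei \cite{CSW} used them to build optical orthogonal codes. The code on each line is part of a lifted Gabidulin code \cite{KK,SKK}. Its codewords are scattered subspaces in the sense of \cite{BL}, and the fact that such subspaces give Sidon spaces is proved in \cite[Section 4]{CPSZ}, extending \cite{RRT}. Filling each block of a design with a smaller design is a standard device of design theory. For $r=3$ the lines form a single orbit and our code is the one of Zhang, Tang and Cao \cite{ZTC}. What we add is the observation that all the long orbits of lines can be used at once, with no compatibility condition between them.

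\textbf{Structure of the paper.}
Section~\ref{sec:lines} gives the construction and its parameters. Section~\ref{sec:special} makes the choice of orbit representatives explicit and treats smaller minimum distances; it is not needed for Theorem~\ref{th:main}. Section~\ref{sec:comparison} deduces the last sentence of Theorem~\ref{th:main} from \eqref{eq:size}. Section~\ref{sec:conclusion} lists the cases that remain open.

\section{A construction from orbits of lines}\label{sec:lines}

From now on $r\geq3$, and we write
\[
Q=q^k,\qquad K=\fqk,\qquad L=\fqn,\qquad N=|L^*/K^*|=\frac{Q^r-1}{Q-1}.
\]

\subsection{Regular lines}
A \emph{line} is a $2$-dimensional $K$-subspace of $L$. The group $L^*$ acts on lines by multiplication, and $K^*$ fixes every line. We call a line \emph{regular} if its stabilizer is exactly $K^*$, so that its orbit has $N$ elements.

\begin{lemma}\label{lem:count}
The regular lines form $\sum_{i=1}^{\lfloor(r-1)/2\rfloor}Q^{r-1-2i}$ orbits.
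\end{lemma}

\begin{proof}
The total number of lines is
\[
\frac{(Q^r-1)(Q^r-Q)}{(Q^2-1)(Q^2-Q)}=N\,\frac{Q^{r-1}-1}{Q^2-1}.
\]
If $\alpha\in L\setminus K$ fixes a line $W$, then $W$ is a vector space over $K(\alpha)$. This forces $K(\alpha)=\F_{Q^2}$ and $W=x\F_{Q^2}$ for some $x\in L^*$. Hence all lines are regular when $r$ is odd. When $r$ is even, the exceptions are the lines $x\F_{Q^2}$, and there are $N(Q-1)/(Q^2-1)$ of them. Dividing by $N$, we find $(Q^{r-1}-1)/(Q^2-1)$ orbits for odd $r$ and $(Q^{r-1}-Q)/(Q^2-1)$ for even $r$. In both cases this is the stated sum.
\end{proof}

\subsection{The code and its parameters}
Every orbit contains a line through $1$, that is, a line $W_\gamma=K+K\gamma$ with $\gamma\in L\setminus K$.

\begin{construction}\label{con:main}
Choose $\Gamma\subseteq L\setminus K$ so that the lines $W_\gamma$, $\gamma\in\Gamma$, represent each orbit of regular lines exactly once. For $\gamma\in\Gamma$, $a\in K$ and $b\in K^*$, put
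\[
V_{\gamma,a,b}=\{u+(au+bu^q)\gamma : u\in K\}\in\cG_q(n,k),
\]
and let $\cC$ be the union of the orbits $\Orb(V_{\gamma,a,b})$.
\end{construction}

\begin{theorem}\label{th:parameters}
The cyclic code $\cC$ has size \eqref{eq:size}, and all its orbits are full-length. Every nonempty union of these orbits, in particular $\cC$ itself, has minimum distance $2k-2$.
\end{theorem}

\begin{proof}
Let $T$ be a set of coset representatives of $K^*$ in $L^*$, with $1\in T$. By the choice of $\Gamma$, the lines $\tau W_\gamma$ with $(\tau,\gamma)\in T\times\Gamma$ are pairwise distinct. Taking $\lambda u$ as the new variable shows that
\begin{equation}\label{eq:scalar}
\lambda V_{\gamma,a,b}=V_{\gamma,a,b\lambda^{1-q}}\qquad\text{for }\lambda\in K^*.
\end{equation}
So the codewords are the subspaces $\tau V_{\gamma,a,b}$, with \emph{label} $(\tau,\gamma,a,b)\in T\times\Gamma\times K\times K^*$.

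We claim that any two $\fq$-independent vectors $x_1,x_2\in\tau V_{\gamma,a,b}$ determine the label. Write
\[
x_i=\tau(u_i+v_i\gamma),\qquad v_i=au_i+bu_i^q\qquad(i=1,2).
\]
Then $u_1,u_2\in K$ are $\fq$-independent, so $(u_2/u_1)^q\neq u_2/u_1$, that is,
\[
\Delta:=u_1u_2^q-u_2u_1^q\neq0.
\]
Since $u_1v_2-u_2v_1=b\Delta\neq0$, the vectors $x_1,x_2$ span the line $\tau W_\gamma$ over $K$. They therefore determine $\tau$ and $\gamma$, and hence their own coordinates $u_i,v_i$. Finally, the equations $au_i+bu_i^q=v_i$ form a linear system in $a,b$ with determinant $\Delta$, so they determine $a$ and $b$. This proves the claim.

Thus subspaces with different labels meet in dimension at most $1$. As $k\geq2$, they are distinct, and
\[
|\cC|=N\,|\Gamma|\,Q(Q-1)=(q^n-1)\,Q\,|\Gamma|,
\]
which is \eqref{eq:size} by Lemma~\ref{lem:count}.

If $\tau\lambda$, with $\tau\in T$ and $\lambda\in K^*$, fixes $V=V_{\gamma,a,b}$, then \eqref{eq:scalar} and the uniqueness of labels give $\tau=1$ and $\lambda^{q-1}=1$. So $\Orb(V)$ is full-length. In particular, for $\fq$-independent $x,y\in V$, the codewords $V$ and $(y/x)V$ are distinct. Both contain $y$, so the distance $2k-2$ occurs in every orbit.
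\end{proof}

\section{Special constructions}\label{sec:special}

Any choice of $\Gamma$ works in Construction~\ref{con:main}. We first show how to make this choice without enumerating orbits, and then adapt the construction to other distances.

\subsection{Case $n=rk$, with $r$ odd}
In this case, which includes the powers of $3$, there is a closed formula.

\begin{proposition}\label{prop:odd}
Let $r=2h+1$ and $L=K(\theta)$. One may take for $\Gamma$ the set of quotients $f(\theta)/g(\theta)$, where $f,g\in K[X]$ are monic and coprime, $\deg g<\deg f\leq h$, and the coefficient of $X^{\deg g}$ in $f$ is zero.
\end{proposition}

\begin{proof}
The pairs $(f,g)$ are exactly the reduced echelon bases of the $2$-dimensional $K$-spaces $E$ of polynomials of degree at most $h$ that have no nonconstant common factor. Evaluation at $\theta$ maps $E$ onto the line $E(\theta)=g(\theta)W_{f(\theta)/g(\theta)}$. So we must show that each orbit of lines contains $E(\theta)$ for exactly one such $E$.

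Let $\gamma\in L\setminus K$. The pairs $(F,G)$ of polynomials of degree at most $h$ form a $K$-space of dimension $r+1$, so some nonzero pair satisfies $F(\theta)=\gamma G(\theta)$. No nonzero polynomial of degree less than $r$ vanishes at $\theta$. Hence $G(\theta)\neq0$, and we may cancel common factors of $F$ and $G$. As $\gamma\notin K$, the polynomials $F,G$ span a space $E$ of the required kind, and $E(\theta)=G(\theta)W_\gamma$.

Now suppose that $\alpha E(\theta)=E'(\theta)$. Then $\alpha f(\theta)=F(\theta)$ and $\alpha g(\theta)=G(\theta)$ for a basis $F,G$ of $E'$. The polynomial $fG-gF$ vanishes at $\theta$ and has degree less than $r$, so it is zero. Since both pairs are coprime, $(F,G)$ is a constant multiple of $(f,g)$, and $E=E'$.
\end{proof}

\begin{example}
For $r=3$ we get $\Gamma=\{\theta\}$. For $r=5$ we get
\[
\Gamma=\{\theta\}\cup\{\theta^2+c\theta:c\in K\}\cup\left\{\frac{\theta^2+c}{\theta+d}:c,d\in K,\ c\neq-d^2\right\}.
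\]
This set has $Q^2+1$ elements, and $|\cC|=(q^{5k}-1)(q^{3k}+q^k)$.\hfill$\lozenge$
\end{example}

\subsection{Case $n=rk$, with $r$ even}
Here a representative can be computed directly from any line of the orbit. For a regular line $W$ with basis $x,y$, put $D_i=xy^{Q^i}-x^{Q^i}y$ for $i=1,2$. Both are nonzero because $y/x\notin\F_{Q^2}$, and a change of basis multiplies both by its determinant. Hence
\[
\delta(W)=D_1^{1-Q}D_2\,K^*\in L^*/K^*
\]
depends only on $W$. Replacing $W$ by $\alpha W$ multiplies $D_i$ by $\alpha^{1+Q^i}$, so $\delta(\alpha W)=\alpha^2\delta(W)$.

The group $L^*/K^*$ is cyclic of order $N$. If $N$ is odd, each orbit of regular lines therefore contains exactly one line with $\delta=K^*$, which we select. If $N$ is even and $\omega$ is a primitive element of $L$, each orbit contains exactly two lines with $\delta\in\{K^*,\omega K^*\}$. We select the one whose reduced echelon basis, with respect to a fixed $K$-basis of $L$, is lexicographically first. In both cases the selected line is found by extracting a square root in $L^*/K^*$, and we take $\gamma=y/x$ for its reduced echelon basis $x,y$.

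\subsection{Case of minimum distance $2k-2t$}
The proof of Theorem~\ref{th:parameters} still works when lines are replaced by subspaces of higher dimension.

\begin{theorem}\label{th:general}
Fix $t\geq1$ and $r\geq t+2$. For all $q$ and all $k>t$ there is a cyclic code in $\cG_q(rk,k)$ with minimum distance at least $2k-2t$, such that the ratio of its size to the largest size of any code with this distance tends to $1$ as $k$ or $q$ tends to infinity.
\end{theorem}

\begin{proof}
Let $R$ be the number of $(t+1)$-dimensional $K$-subspaces of $L$ with stabilizer $K^*$. From each of their orbits choose a representative $W$, with a basis $w=(w_0,\dots,w_t)$. For each $A\in\mathrm{GL}_{t+1}(K)$ with first row $(1,0,\dots,0)$, put
\[
V_{W,A}=\{wA(u,u^q,\dots,u^{q^t})^{\top}:u\in K\}\in\cG_q(n,k).
\]
For $\lambda\in K^*$ we have $\lambda V_{W,A}=V_{W,AD}$, where $D=\mathrm{diag}(1,\lambda^{1-q},\dots,\lambda^{1-q^t})$. So, with $T$ as before, the subspaces $\tau V_{W,A}$ with $\tau\in T$ form a cyclic code.

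Take $t+1$ vectors of $\tau V_{W,A}$ that are $\fq$-independent, with parameters $u_0,\dots,u_t$. The Moore matrix $M=(u_j^{q^i})_{0\leq i,j\leq t}$ is invertible, since a relation among its rows would give a nonzero polynomial of degree at most $q^t$ with $q^{t+1}$ roots. The coordinate matrix of our vectors in the basis $\tau w$ is $AM$. Hence they span $\tau W$ over $K$, and so they determine $\tau$, $W$ and $AM$. The first row of $AM$ is $(u_0,\dots,u_t)$, which determines $M$ and then $A$. The code thus has minimum distance at least $2k-2t$ and size $R\prod_{i=1}^t(Q^{t+1}-Q^i)$.

Put $m=(t+1)(r-t-1)>0$. As $Q\to\infty$, the number of all $(t+1)$-dimensional $K$-subspaces is asymptotic to $Q^m$. One with stabilizer larger than $K^*$ is $\F_{Q^d}$-linear for some common divisor $d>1$ of $r$ and $t+1$, and each $d$ accounts for $O(Q^{m/d})$ subspaces. So $R\sim Q^m$, and the size of the code is asymptotic to $Q^{m+t(t+1)}=q^{(t+1)(n-k)}$.

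In any code with minimum distance at least $2k-2t$, each $(t+1)$-dimensional $\fq$-subspace lies in at most one codeword. Such a code has at most $\prod_{i=0}^t\frac{q^{n-i}-1}{q^{k-i}-1}\sim q^{(t+1)(n-k)}$ codewords.
\end{proof}

\section{Comparison with earlier codes and with the Johnson type bound II}\label{sec:comparison}

We return to the code $\cC$ of Construction~\ref{con:main}. Both comparisons use only the lower bound $|\cC|\geq q^{n-2k}(q^n-1)$.

\subsection{Comparison with earlier codes}

\begin{theorem}\label{th:nested}
Let $r$ be composite and let $P$ be as in \eqref{eq:nested}, with the primes $p_i$ in any order. Then $P<|\cC|$. If $r$ is odd or $q\geq3$, then $\cC$ has a cyclic subcode with minimum distance $2k-2$ and size exactly $P$.
\end{theorem}

\begin{proof}
For every prime $p$ and every $m\geq1$ we have $s_p(m)\leq q^{(p-2)m}(q^{pm}-1)$. This is immediate for $p=2,3$. For $p\geq5$ it follows from $\sum_{j=1}^{(p-1)/2}q^{jm}<q^{(p+1)m/2}\leq q^{(p-2)m}$. Therefore
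\[
s_{p_i}(n_{i-1})\leq q^{n_i-2n_{i-1}}(q^{n_i}-1)<q^{2(n_i-n_{i-1})}.
\]
Using the first bound for $i=z$ and the second for $i<z$, we get
\[
P<q^{2(n_{z-1}-k)}\,q^{n-2n_{z-1}}(q^n-1)=q^{n-2k}(q^n-1)\leq|\cC|.
\]
If $r$ is odd or $q\geq3$, then $P>0$. Its last factor is a multiple of $(q^n-1)/(q-1)$, so a suitable number of orbits of $\cC$ form the required subcode, by Theorem~\ref{th:parameters}.
\end{proof}

For instance, when $r=9$,
\[
P=(q^{9k}-1)(q^{7k}-q^{4k})\qquad\text{and}\qquad|\cC|=(q^{9k}-1)(q^{7k}+q^{5k}+q^{3k}+q^k).
\]

\begin{corollary}
Fix $r\geq5$. The sizes in Rows 2 and 4 of Table~\ref{tab:known} are $o(|\cC|)$ as $k$ or $q$ tends to infinity.
\end{corollary}

\begin{proof}
These sizes are $O(q^{n+\lfloor r/2\rfloor k})$, whereas $|\cC|\geq\frac12q^{n+(r-2)k}$ and $\lfloor r/2\rfloor<r-2$.
\end{proof}

For $r=4$ we have $|\cC|=q^{2k}(q^{4k}-1)$, which is asymptotically twice the size in Row~3.

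\subsection{Comparison with the Johnson type bound II}

\begin{theorem}\label{th:optimal}
For every prime power $q$ and all $k\geq2$ and $r\geq3$,
\[
(1-q^{-k})(1-q^{1-k})<\frac{|\cC|}{J_q(n,2k-2,k)}\leq1.
\]
In particular, the ratio tends to $1$ as $k$ or $q$ tends to infinity, uniformly in $r$.
\end{theorem}

\begin{proof}
The upper bound is the Johnson type bound II. Removing the floors in \eqref{eq:johnson} gives
\[
\frac{|\cC|}{J_q(n,2k-2,k)}\geq\frac{q^{n-2k}(q^k-1)(q^{k-1}-1)}{q^{n-1}-1}>(1-q^{-k})(1-q^{1-k}).\qedhere
\]
\end{proof}

Theorems~\ref{th:parameters}, \ref{th:nested} and \ref{th:optimal} together prove Theorem~\ref{th:main}.

\section{Conclusion and open problems}\label{sec:conclusion}

One construction gives asymptotically optimal cyclic codes in $\cG_q(rk,k)$ with minimum distance $2k-2$ for all $r\geq3$, whatever the prime factors of $r$. The method does not apply to $r=2$, where the only line is $L$ itself and is not regular. This is the one remaining case of the question in \cite{CS} on prime values of $r$. The method also relies on the subfield $\fqk$, so it leaves open the case in which $k$ does not divide $n$.

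\end{document}
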